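\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Rough Path Regularity from a Single Time Change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friz and Oberhauser showed that the square root of L\'evy's area has exact variation function $\psi(x)=x^2/\log\log(1/x)$, that the associated norm has a Gauss tail, and that similar upper bounds hold for Gaussian rough paths. We give a short proof. A weighted sum $F$ over dyadic increments defines an explicit time change, in which the path has modulus of continuity of order $\sqrt{1+\log F}\,\sqrt{h\log\log(1/h)}$. This estimate is deterministic, and both finiteness and the Gauss tail follow from $\E F<\infty$. Optimality is obtained from the second Borel--Cantelli lemma.
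\end{abstract}

\section{Introduction}

The modulus of continuity of Brownian motion carries a logarithm, whereas its exact variation, found by Taylor \cite{Taylor}, carries only an iterated logarithm. Variation does not depend on the parametrization, so one can account for the difference by giving more time to the places where the path moves fast. In this note we write down such a parametrization and use it to reprove the main results of Friz and Oberhauser \cite{FO}.

For $f:\{0\le s\le t\le1\}\to[0,\infty)$ and $\psi:[0,\infty)\to[0,\infty)$, put
\[
V_\psi(f)=\sup_{0=t_0<\dots<t_k=1}\sum_i\psi\big(f(t_i,t_{i+1})\big),
\qquad
\|f\|_\psi=\inf\{\varepsilon>0:V_\psi(f/\varepsilon)\le1\},
\]
with $\inf\emptyset=\infty$. A random variable $Y$ has a \emph{Gauss tail} if $\E e^{\eta Y^2}<\infty$ for some $\eta>0$. The basic example comes from a planar Brownian motion $B$, with increments $B_{s,t}=B_t-B_s$, and the continuous version of its L\'evy area
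\[
A_{s,t}=\frac12\int_s^t\big(B^1_{s,u}\,\mathrm dB^2_u-B^2_{s,u}\,\mathrm dB^1_u\big).
\]

\begin{theorem}[{\cite[Theorem 1]{FO}}]\label{ThmArea}
Let $\psi$ be an increasing homeomorphism of $[0,\infty)$ that equals $x^2/\log\log(1/x)$ for small $x>0$.
\begin{itemize}
\item[(i)] The norm $\big\||A|^{1/2}\big\|_\psi$ is almost surely finite and has a Gauss tail.
\item[(ii)] Almost surely, for every $\tilde\psi:[0,\infty)\to[0,\infty)$ with $\tilde\psi(x)/\psi(x)\to\infty$ as $x\downarrow0$,
\[
V_{\tilde\psi}\big(|A|^{1/2}\big)=\big\||A|^{1/2}\big\|_{\tilde\psi}=\infty .
\]
\end{itemize}
\end{theorem}

We also prove the general form of (i) for Gaussian rough paths (Theorem \ref{ThmGauss}), the underlying result for processes in metric spaces (Theorem \ref{ThmGeneral}), and the consequence for higher iterated integrals (Corollary \ref{CorIterated}).

The proof in \cite{FO} has three parts. Finiteness is obtained by Taylor's method, with L\'evy's modulus as an input. The Gauss tail comes from Borell's inequality, by way of a generalized Fernique theorem, a Cameron--Martin embedding and a translation estimate in $\psi$-variation. Optimality rests on the law of the iterated logarithm for the area and on Vitali's covering theorem. None of these tools is used here. In particular we bypass, and do not reprove, the generalized Fernique theorem.

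It is already known that isoperimetry can be avoided. Tail bounds under moment conditions on the increments are given by Friz and Victoir \cite[Appendix A.4]{FVbook} and, more generally, by Holden and Yuan \cite[Section 3.1]{HY}; see also Basse-O'Connor and Weber \cite{BW}. So our contribution is the proof and not the statements. To our knowledge, the earlier proofs all follow Taylor's scheme. A continuity theorem first bounds the tail of the oscillation on an interval. The intervals of a dissection are then sorted into ordinary and exceptional ones. Finally the exceptional ones are matched with a fixed countable family and summed by a probabilistic estimate. We replace these steps by one deterministic chaining estimate, Lemma \ref{LemClock}. The only probability left in the upper bound is the expectation of a series with positive terms.

Several ingredients of that lemma are familiar. Bounding all increments through one functional is the idea of Garsia, Rodemich and Rumsey \cite{GRR}. Localizing such a functional to control $p$-variation is done in \cite{FV06}, and polynomial weights on dyadic generations are standard in rough path theory \cite{LQ}. Bednorz and {\L}ochowski \cite{BL} bound truncated variation in a related spirit. What we add is the observation that, with these weights, the localized exponential functional yields exactly the iterated logarithm. Our lower bound is a dyadic version of the covering argument of \cite{Taylor,FO}. Apart from textbook probability, the only outside fact needed for Theorem \ref{ThmArea} is L\'evy's formula for the density of $A_{0,1}$.

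\section{A Garsia--Rodemich--Rumsey Lemma for Variation}

Fix $p\ge1$ and set
\[
\ell(x)=\log\big(e+\log^+(1/x)\big),\qquad
\varphi(h)=h^{1/p}\sqrt{\ell(h)},\qquad \varphi(0)=0 .
\]
The function $\ell$ is nonincreasing on $(0,\infty)$ and at least $1$. Let $\D_n$, $n\ge0$, be the set of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$.

\begin{definition}
An \emph{increment function} is a continuous $\delta:\{0\le s\le t\le1\}\to[0,\infty)$ that vanishes on the diagonal and satisfies $\delta(s,u)\le\delta(s,t)+\delta(t,u)$ for $s\le t\le u$. For $I=[s,t]$ with $s<t$ we write $\xi_I=\delta(s,t)/|I|^{1/p}$.
\end{definition}

For instance, a continuous path $x$ in a metric space gives $\delta(s,t)=d(x_s,x_t)$.

\begin{lemma}\label{LemClock}
Let $\delta$ be an increment function such that
\[
F:=\sum_{n\ge0}\frac{2^{-n}}{(n+1)^2}\sum_{I\in\D_n}e^{\xi_I^2}<\infty .
\]
Then there is an increasing homeomorphism $\tau$ of $[0,1]$ with
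\begin{equation}\label{EqClock}
\delta(s,t)\le c_p\sqrt{7+\log F}\;\varphi\big(\tau(t)-\tau(s)\big),\qquad 0\le s\le t\le1,
\end{equation}
where $c_p=2^{1+1/p}\sum_{j\ge0}2^{-j/p}\sqrt{j+1}$.
\end{lemma}

\begin{proof}
Define
\[
g=\sum_{n\ge0}\frac1{(n+1)^2}\sum_{I\in\D_n}e^{\xi_I^2}\,\mathbf 1_I,
\qquad
\tau(t)=\frac t2+\frac1{2F}\int_0^tg .
\]
Then $g\ge1$ and $\int_0^1g=F$, so $F\ge1$ and $\tau$ is a homeomorphism of $[0,1]$. By continuity we may assume that $s<t$ are dyadic rationals. Put $h=\tau(t)-\tau(s)$ and let $m\ge0$ be the integer with $2^{-m-1}<h\le2^{-m}$.

Let $I\in\D_n$ be contained in $[s,t]$. Since $2^{-n}\le t-s<2h\le2^{1-m}$, we have $n=m+j$ with $j\ge0$. Moreover
\begin{equation}\label{EqMass}
\frac{2^{-n}}{(n+1)^2}\,e^{\xi_I^2}\le\int_s^tg\le2hF\le2^{1-m}F .
\end{equation}
As $n+1\le(j+1)(m+1)$ and $m+1\le1+2\log(1/h)\le e^{2\ell(h)}$, it follows that
\[
e^{\xi_I^2}\le2^{j+1}(j+1)^2(m+1)^2F\le e^{3(j+1)+4\ell(h)}F,
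\]
and therefore $\xi_I^2\le(j+1)\,\ell(h)\,(7+\log F)$.

Now $[s,t]$ is the union of its maximal dyadic subintervals, which are finite in number and do not overlap. At most two of them lie in any one $\D_n$, because of three such intervals the middle one would have its parent in $[s,t]$. Hence
\[
\delta(s,t)\le2\sum_{j\ge0}2^{-(m+j)/p}\sqrt{(j+1)\,\ell(h)\,(7+\log F)} .
\]
Since $2^{-m}<2h$, this gives (\ref{EqClock}).
\end{proof}

\begin{remark}
The gain over L\'evy's modulus occurs in (\ref{EqMass}). If one only used $\int_s^tg\le F$, a factor $2^m$ would remain in the bound for $e^{\xi_I^2}$, and its logarithm is of order $\log(1/h)$. The time change cancels this factor. What is left is the weight $(m+1)^2$, whose logarithm is of order $\log\log(1/h)$.
\end{remark}

\section{Regularity and integrability of stochastic processes}

We call $\psi:[0,\infty)\to[0,\infty)$ \emph{$p$-admissible} if it is continuous and nondecreasing, and
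\[
\psi(x)=O\big(x^p(\log\log(1/x))^{-p/2}\big)\qquad\text{as }x\downarrow0 .
\]
This covers the function $\psi_{p,2}$ of \cite{FO}, every power $x^q$ with $q>p$, and, for $p=2$, the functions $\psi$ of Theorem \ref{ThmArea}. For continuous $f$ and admissible $\psi$, rational dissections and rational $\varepsilon$ suffice to compute $V_\psi(f)$ and $\|f\|_\psi$, so these quantities are measurable in $f$.

\begin{condition}\label{Cond}
$\delta$ is a random increment function, and for some $\eta>0$,
\[
K:=\sup_{n\ge0}\,\sup_{I\in\D_n}\E\,e^{\eta\xi_I^2}<\infty .
\]
\end{condition}

\begin{theorem}\label{ThmGeneral}
Assume Condition \ref{Cond} and let $\psi$ be $p$-admissible. Then $V_\psi(\delta)<\infty$ almost surely, and for some $C=C(p,\psi)$,
\[
\E\exp\big(\eta\|\delta\|_\psi^2/C^2\big)\le2e^7K .
\]
\end{theorem}

\begin{proof}
Let $F$ be the sum in Lemma \ref{LemClock} for $\sqrt\eta\,\delta$. Then $\E F\le K\sum_n(n+1)^{-2}\le2K$. So almost surely
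\begin{equation}\label{EqModulus}
\delta(s,t)\le M\varphi\big(\tau(t)-\tau(s)\big),\qquad M:=c_p\sqrt{(7+\log F)/\eta},
\end{equation}
and $\E\exp(\eta M^2/c_p^2)=e^7\,\E F\le2e^7K$. The increments of $\tau$ along any dissection add up to $1$, so
\[
V_\psi(\delta/\varepsilon)\le\kappa(M/\varepsilon),\qquad\text{where }\ \kappa(a):=\sup_{0<h\le1}\frac{\psi(a\varphi(h))}{h}.
\]
By elementary calculus (Lemma \ref{LemCalculus}), $\kappa$ is finite everywhere and $\kappa(a_0)\le1$ for some $a_0=a_0(p,\psi)>0$. Thus $V_\psi(\delta)<\infty$ and $\|\delta\|_\psi\le M/a_0$. Take $C=c_p/a_0$.
\end{proof}

With $\delta(s,t)=d(X_s,X_t)$ this contains \cite[Theorem 11]{FO}, together with a Gauss tail.

\section{Gaussian Rough Paths}

This section is not needed for Theorem \ref{ThmArea}. Notation and the facts we quote are in Appendix \ref{AppRough}. For a centered Gaussian process $X$ in $\R^d$ and $\rho\ge1$, let
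\[
v_X(s,t)=\sum_{i=1}^d\ \sup_{(t_k),(t'_l)}\ \sum_{k,l}\Big|\E\big[X^i_{t_k,t_{k+1}}X^i_{t'_l,t'_{l+1}}\big]\Big|^\rho,
\]
the supremum being over pairs of dissections of $[s,t]$. The covariance has \emph{finite $\rho$-variation} if $v_X(0,1)<\infty$. Concatenating dissections shows that $v_X(s,t)+v_X(t,u)\le v_X(s,u)$.

\begin{theorem}[{\cite[Theorem 15]{FO}}]\label{ThmGauss}
Let $X$ be a continuous centered Gaussian process on $[0,1]$ with $d$ independent components and covariance of finite $\rho$-variation, $1\le\rho<3/2$. Put $p=2\rho$. Then $X$ has a natural continuous lift $\mathbf X$ to $G^2(\R^d)$, of finite $q$-variation for all $q>p$, and $\|\mathbf X\|_\psi$ has a Gauss tail for every $p$-admissible $\psi$.
\end{theorem}

\begin{proof}
As in \cite{FO}, we begin with a deterministic reparametrization. Set $L=1+v_X(0,1)$ and
\[
w(t)=\frac{t+v_X(0,t)}{L},\qquad\theta(u)=\inf\{t:w(t)\ge u\},\qquad Z=X\circ\theta .
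\]
Since $w$ is strictly increasing, $\theta$ is a continuous nondecreasing map of $[0,1]$ onto itself. If $\theta(u)<s<t<\theta(u')$, then
\[
v_X(s,t)\le L\big(w(t)-w(s)\big)\le L(u'-u).
\]
By continuity of the covariance, $v_Z(u,u')\le L(u'-u)$. Fact (a) of the appendix now provides the continuous lift $\mathbf Z$.

On each of the countably many intervals where $\theta$ is constant, the polygonal areas vanish, so $\mathbf Z$ is almost surely constant there. Hence $\mathbf Z=\mathbf X\circ\theta$ for a continuous $\mathbf X$. The area of $\mathbf X$ is an $L^2$ limit of areas of polygonal approximations of $X$, so $\mathbf X$ is the natural lift. The two paths $\mathbf X$ and $\mathbf Z$ have the same $\psi$-variation and the same norm.

Let $\delta(s,t)=d(\mathbf Z_s,\mathbf Z_t)$. By (\ref{EqEquiv}) and facts (a) and (b),
\[
\big\|\delta(s,t)^2\big\|_{L^k}\le C_1k\,(t-s)^{2/p},\qquad k=1,2,\dots
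\]
Summing the exponential series with $k^k\le e^kk!$ gives Condition \ref{Cond} for $\eta<1/(eC_1)$. Apply Theorem \ref{ThmGeneral} to $\psi$ and to $x^q$.
\end{proof}

\section{Applications}

\subsection{L\'evy's area}

The area $A_{s,t}$ is determined by the increments of $B$ within $[s,t]$, and $(B_{s,t},A_{s,t})$ has the law of $\big(\sqrt{t-s}\,B_{0,1},(t-s)A_{0,1}\big)$. By L\'evy's formula \cite{Levy},
\begin{equation}\label{EqLevy}
A_{0,1}\ \text{ has density }\ 1/\cosh(\pi x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmArea}(i)]
Put $\delta(s,t)=\max\big(|B_{s,t}|,|A_{s,t}|^{1/2}\big)$. From
\[
A_{s,u}=A_{s,t}+A_{t,u}+\tfrac12\det(B_{s,t},B_{t,u})
\]
we get $|A_{s,u}|\le(\delta(s,t)+\delta(t,u))^2$, so $\delta$ is an increment function. With $p=2$, scaling and (\ref{EqLevy}) give
\[
\E\,e^{\xi_I^2/4}\le\E\,e^{|B_{0,1}|^2/4}+\E\,e^{|A_{0,1}|/4}<\infty
\]
for every $I$. Since $|A|^{1/2}\le\delta$, Theorem \ref{ThmGeneral} proves the claim.
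\end{proof}

For the lower bound, write $A_J=A_{s,t}$ if $J=[s,t]$. Call $J\in\D_n$, $n\ge2$, \emph{large} if
\[
|A_J|\ge\pi^{-1}2^{-n}\log n .
\]
By (\ref{EqLevy}) and $\cosh y\le e^y$ for $y\ge0$, this has probability at least $2/(\pi n)$.

\begin{proposition}\label{PropLarge}
Almost surely, for every $m$ there is a finite family of non-overlapping large intervals, each of length at most $2^{-m}$, with total length at least $1/4$.
\end{proposition}

\begin{proof}
Fix $t\in(0,1)$, not a dyadic rational. Let $J_n\in\D_n$ be the half \emph{not} containing $t$ of the interval of $\D_{n-1}$ that contains $t$. The intervals $J_2,J_3,\dots$ do not overlap, so their areas are independent. Since $\sum1/n=\infty$, almost surely infinitely many of them are large.

By Fubini's theorem, almost surely, almost every $t$ lies in arbitrarily short dyadic intervals having a large half. Among the dyadic intervals of length at most $2^{-m}$ having a large half, the maximal ones therefore cover almost all of $[0,1]$, and they do not overlap. Choose finitely many of them with total length at least $1/2$, and keep one large half of each.
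\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmArea}(ii)]
Work on the event of Proposition \ref{PropLarge}, and fix $\varepsilon,R>0$. The numbers $x_n=\varepsilon^{-1}(\pi^{-1}2^{-n}\log n)^{1/2}$ satisfy $\log\log(1/x_n)\sim\log n$, so $2^n\psi(x_n)\to1/(\pi\varepsilon^2)$. By uniform continuity of $A$, also $\max_{J\in\D_n}|A_J|\to0$. Hence, for $n$ sufficiently big, every large $J\in\D_n$ satisfies
\[
\tilde\psi\big(|A_J|^{1/2}/\varepsilon\big)\ge R\,\psi\big(|A_J|^{1/2}/\varepsilon\big)\ge R\,\psi(x_n)\ge\frac{R\,|J|}{4\varepsilon^2}.
\]
Take the family of Proposition \ref{PropLarge} with $m$ big and complete it to a dissection. This gives $V_{\tilde\psi}(|A|^{1/2}/\varepsilon)\ge R/(16\varepsilon^2)$. As $R$ is arbitrary, $V_{\tilde\psi}(|A|^{1/2}/\varepsilon)=\infty$ for every $\varepsilon>0$, which proves both assertions.
\end{proof}

\begin{remark}
Theorem \ref{ThmArea} also holds for the matrix-valued area of Brownian motion in $\R^d$, $d\ge2$. Part (i) is a case of Theorem \ref{ThmGauss} with $\rho=1$. For (ii), define large intervals by means of one off-diagonal entry and argue as above.
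\end{remark}

\subsection{Iterated integrals}

\begin{corollary}\label{CorIterated}
In the setting of Theorem \ref{ThmGauss}, the norm $\|S_N(\mathbf X)\|_\psi$ of the step-$N$ extension has a Gauss tail for every $N\ge2$.
\end{corollary}

\begin{proof}
The extension commutes with reparametrization, so it suffices to treat $\mathbf Z$, which satisfies (\ref{EqModulus}). Fix $q\in(p,3)$. The function $\varphi(h)^q/h$ is positive and continuous on $(0,1]$, and increasing near $0$. So there is a constant $c$ with $\varphi(h')^q\le c\,(h'/h)\,\varphi(h)^q$ whenever $0<h'\le h\le1$. Summing over a dissection of $[s,t]$ gives
\[
\|\mathbf Z\|_{q\text{-var};[s,t]}\le c^{1/q}M\varphi\big(\tau(t)-\tau(s)\big).
\]
By fact (c), $S_N(\mathbf Z)$ satisfies (\ref{EqModulus}) with $M$ replaced by a deterministic multiple of $M$. Conclude as in Theorem \ref{ThmGeneral}.
\end{proof}

\appendix

\section{Appendix: Variation norms}

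\begin{lemma}\label{LemCalculus}
If $\psi$ is $p$-admissible, then $\kappa(a)=\sup_{0<h\le1}\psi(a\varphi(h))/h$ is finite for all $a>0$ and tends to $0$ as $a\downarrow0$.
\end{lemma}

\begin{proof}
Choose $c,x_0>0$ with $\psi(x)\le c\,x^p\ell(x)^{-p/2}$ on $(0,x_0]$. Whenever $a\varphi(h)\le x_0$,
\begin{equation}\label{EqCalculus}
\frac{\psi(a\varphi(h))}{h}\le c\,a^p\left(\frac{\ell(h)}{\ell(a\varphi(h))}\right)^{p/2}.
\end{equation}
For fixed $a$, the ratio $\ell(h)/\ell(a\varphi(h))$ is continuous on $(0,1]$ and tends to $1$ as $h\downarrow0$. So the left side of (\ref{EqCalculus}) is bounded near $h=0$, and $\kappa(a)<\infty$ by continuity. If $a\le1$ is small enough, (\ref{EqCalculus}) applies to all $h\in(0,1]$, and $\ell(a\varphi(h))\ge\ell(\varphi(h))$. Hence $\kappa(a)=O(a^p)$.
\end{proof}

\section{Appendix: Rough Paths}\label{AppRough}

Let $G^N(\R^d)$ be the free step-$N$ nilpotent group with its Carnot--Carath\'eodory metric $d$. For a path $\mathbf x$ in this group, $\|\mathbf x\|_\psi$ means $\|\delta\|_\psi$ with $\delta(s,t)=d(\mathbf x_s,\mathbf x_t)$, and $\|\mathbf x\|_{q\text{-var};[s,t]}^q$ is the supremum of $\sum\delta(t_i,t_{i+1})^q$ over dissections of $[s,t]$. For $N=2$, the increment $\mathbf x_s^{-1}\mathbf x_t$ consists of a vector $x_{s,t}$ and an antisymmetric area matrix $a_{s,t}$, and \cite[Chapter 7]{FVbook}
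\begin{equation}\label{EqEquiv}
d(\mathbf x_s,\mathbf x_t)\asymp|x_{s,t}|+|a_{s,t}|^{1/2},
\end{equation}
with constants depending only on the dimension. The following three standard facts are quoted. They concern the construction and the moments of the lifts; none involves $\psi$-variation.

\begin{itemize}
\item[(a)] (\cite[Theorem 10.4]{FH}, going back to \cite{FV10}.) Let $Z$ be a continuous centered Gaussian process on $[0,1]$ with independent components. Suppose $v_Z(s,t)\le L(t-s)$ for all $s<t$, where $1\le\rho<3/2$. Then the areas over $[s,t]$ of polygonal approximations of $Z$ converge in $L^2$ as the mesh tends to $0$. A version $a_{s,t}$ of the limit defines, together with $Z$, a continuous path $\mathbf Z$ in $G^2(\R^d)$, and
\[
\E|Z_{s,t}|^4+\E|a_{s,t}|^2\le C(t-s)^{2/\rho}.
\]
\item[(b)] (Hypercontractivity, \cite[Theorem 5.10]{Janson}.) If $Y$ is an $L^2$ limit of polynomials of degree at most $2$ in jointly Gaussian variables, then $\|Y\|_{L^k}\le(k-1)\|Y\|_{L^2}$ for $k\ge2$. This applies to $|Z_{s,t}|^2$ and to the entries of $a_{s,t}$.
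\item[(c)] (Lyons' extension theorem, \cite{Lyons}, \cite[Theorem 9.5]{FVbook}.) Let $2\le q<3$ and $N\ge2$. A continuous path $\mathbf x$ in $G^2(\R^d)$ of finite $q$-variation, started at the identity, has a unique continuous extension $S_N(\mathbf x)$ to $G^N(\R^d)$ of finite $q$-variation started at the identity. It satisfies
\[
d\big(S_N(\mathbf x)_s,S_N(\mathbf x)_t\big)\le C_{N,q,d}\,\|\mathbf x\|_{q\text{-var};[s,t]}.
\]
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BW} A. Basse-O'Connor and M. Weber. On the $\Phi$-variation of stochastic processes with exponential moments. arXiv:1507.00605, 2015.

\bibitem{BL} W. M. Bednorz and R. M. {\L}ochowski. Integrability and concentration of the truncated variation for the sample paths of fractional Brownian motions, diffusions and L\'evy processes. \emph{Bernoulli}, 21(1):437--464, 2015.

\bibitem{FH} P. K. Friz and M. Hairer. \emph{A Course on Rough Paths}. Second edition, Springer, 2020.

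\bibitem{FO} P. Friz and H. Oberhauser. Isoperimetry and rough path regularity. arXiv:0711.0163, 2007.

\bibitem{FV06} P. Friz and N. Victoir. A variation embedding theorem and applications. \emph{J. Funct. Anal.}, 239(2):631--637, 2006.

\bibitem{FV10} P. Friz and N. Victoir. Differential equations driven by Gaussian signals. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 46(2):369--413, 2010.

\bibitem{FVbook} P. K. Friz and N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{GRR} A. M. Garsia, E. Rodemich and H. Rumsey, Jr. A real variable lemma and the continuity of paths of some Gaussian processes. \emph{Indiana Univ. Math. J.}, 20:565--578, 1970.

\bibitem{HY} N. Holden and Y. Yuan. Regularity of the Schramm--Loewner evolution: up-to-constant variation and modulus of continuity. arXiv:2211.15609, 2022.

\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

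\bibitem{Levy} P. L\'evy. Wiener's random function, and other Laplacian random functions. In \emph{Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, pages 171--187. University of California Press, 1951.

\bibitem{Lyons} T. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana}, 14(2):215--310, 1998.

\bibitem{LQ} T. Lyons and Z. Qian. \emph{System Control and Rough Paths}. Oxford University Press, 2002.

\bibitem{Taylor} S. J. Taylor. Exact asymptotic estimates of Brownian path variation. \emph{Duke Math. J.}, 39:219--241, 1972.

\end{thebibliography}

\end{document}
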